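\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\foS}{\mathfrak{S}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\idq}{\mathfrak{q}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\ab}{\text{\rm ab}}
\newcommand{\sh}{\text{\rm sh}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Cokernel}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kernel}{\operatorname{Ker}}
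\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Universal morphisms]{Universal morphisms to families of para-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurent and Schr\"oer showed that a proper flat family whose fibers have only constant global functions admits a universal morphism to a family of para-abelian varieties, provided that its Picard space contains a family of maximal abelian subvarieties. We remove this proviso over all noetherian bases of characteristic zero, over Dedekind schemes, and over regular bases of small ramification. Over normal bases we remove it for families with ordinary or almost ordinary Albanese varieties. In general it cannot be removed, even for smooth projective families. Among the noetherian schemes that are defined over a field, or artinian, or regular and excellent, we determine exactly those over which, together with their \'etale schemes, universal morphisms always exist. Over normal bases we also decide when flatness can be weakened to universal openness.
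\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{Albanese map} of a complete variety has two descriptions. Following Serre \cite{Serre 1960}, it is the universal morphism to a torsor under an abelian variety. Following Grothendieck \cite{FGA VI}, it is obtained by dualizing an abelian subvariety of the Picard scheme. Laurent and Schr\"oer \cite{LS} developed the second description for families. Their targets are the \emph{families of para-abelian varieties}, which are the torsors under abelian schemes, described intrinsically.

Let $S$ be a noetherian scheme, and $X$ be an algebraic space over $S$ satisfying
\begin{itemize}
\item[(F)] $X\ra S$ is proper and flat, with $h^0(\O_{X_s})=1$ for all $s\in S$.
\end{itemize}
A morphism $f:X\ra P$ to a family of para-abelian varieties is \emph{universal} if every $S$-morphism from $X$ to such a family factors uniquely over $f$. The main result of \cite{LS}, Theorem 10.2, produces a universal morphism under the assumption that the maximal abelian subvarieties in the fibers of $\Pic^\tau_{X/S}$ come from a family of abelian varieties. This assumption fails as soon as the dimension of $\Alb_{X_s/\kappa(s)}$ jumps. By an example in loc.\ cit.\ it may fail over every dense open set of $\Spec(\ZZ)$.

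The assumption is unavoidable if $f$ is to commute with every base-change. Our goal is to find out whether it is needed for the \emph{existence} of $f$. The answer depends on the base scheme. Suppose that $\O_{S,s}$ is regular of dimension $d\geq 1$, with maximal ideal $\maxid$ and residue characteristic $p>0$. We call the point $s$ \emph{deep} if
$$
p\in \maxid^{[p]}+\maxid^{d(p-1)},
$$
where $\maxid^{[p]}$ is generated by the $p$-th powers of the elements of $\maxid$.

\begin{maintheorem}
{\rm (see Thm.\ \ref{main existence})}
Let $X\ra S$ satisfy {\rm (F)}. Suppose that for each closed point $s\in S$ of characteristic $p>0$ one of the following holds:
\begin{enumerate}
\item $\O_{S,s}$ is a field or a discrete valuation ring.
\item $\O_{S,s}$ is regular and excellent, and its spectrum has no deep point of codimension $d\geq 2$.
\item $\O_{S,s}$ is normal, and the $p$-rank of $\Alb_{X_s/\kappa(s)}$ is at least its dimension minus one.
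\end{enumerate}
Then there is a universal morphism $f:X\ra P$. It is equivariant for actions of group spaces of finite type with connected fibers, and commutes with finite \'etale base-change.
\end{maintheorem}

Nothing is assumed at points of characteristic zero. So \emph{every} family satisfying (F) has a universal morphism if $S$ is a $\QQ$-scheme, however singular or non-reduced. The same holds if $S$ is a Dedekind scheme, or smooth over $\ZZ$. The bound in the third condition is sharp. The other conditions are optimal in the following sense:

\begin{maintheorem}
{\rm (see Thm.\ \ref{classification})}
Suppose that $S$ is defined over a field, or artinian, or regular and excellent. Then the following are equivalent:
\begin{enumerate}
\item Over each \'etale $S$-scheme, all families satisfying {\rm (F)} have a universal morphism.
\item Over each \'etale $S$-scheme, all smooth projective families satisfying {\rm (F)} have a universal morphism.
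\item The scheme $S$ is regular at its points of positive characteristic, and has no deep point of codimension $d\geq 2$.
\end{enumerate}
\end{maintheorem}

In characteristic $p>0$ the good bases are thus precisely the regular schemes of dimension at most one. The affine line over a $p$-adic discrete valuation ring with ramification index $e$ is good if and only if $e\leq p-1$.

One may also ask about the remaining assumptions, and replace (F) by the weaker condition
\begin{itemize}
\item[(O)] $\varphi:X\ra S$ is proper and universally open, with $\O_S=\varphi_*(\O_X)$.
\end{itemize}
Here we have a criterion for all normal bases, in which the deep points of codimension one also matter:

\begin{maintheorem}
{\rm (see Thm.\ \ref{open families})}
Let $S$ be normal. Universal morphisms exist for all families satisfying {\rm (O)} over all \'etale $S$-schemes if and only if, over these schemes, all homomorphisms of finite flat commutative group schemes have flat kernel. This always holds for $\QQ$-schemes. For $S$ regular and excellent it holds if and only if $S$ has no deep point.
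\end{maintheorem}

One case remains open. For families satisfying (F) over singular bases that are flat over $\ZZ$ and have mixed characteristic, we obtain a sufficient condition (Theorem \ref{general existence}) and a necessary one (Corollary \ref{necessary}), but we do not determine the exact boundary.

To our knowledge, the earlier existence results over a base either impose a condition on the Picard space, as in \cite{FGA VI}, \cite{Brochard 2021} and \cite{LS}, or concern smooth families. The latter were treated over $\QQ$-schemes by Javanpeykar and Mathur (\cite{JM}, Theorem 2.2), and with N\'eron models by Kr\"amer and Maculan (\cite{KM}, Lemmas 3.8 and 3.9). R\"ossler and Schr\"oer (\cite{RS}, Section 4) study smooth families over normal bases, and obtain a weak form of the Albanese map outside a set of codimension two. For non-proper spaces over fields see \cite{Schroeer 2024} and \cite{ACV}.

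Our existence proof combines Serre's maximality argument with a flatness statement for kernels of homomorphisms from abelian schemes to $\Pic_{X/S}$. For homomorphisms between abelian schemes, such questions are studied by Achter, Casalaina-Martin and Wise \cite{ACW}. Over regular bases we use Breuil modules, following the work of Vasiu and Zink \cite{VZ} on purity for $p$-divisible groups. For $d=2$ the ideal defining deep points is theirs. In higher dimensions, Gabber and Vasiu \cite{GV} use the larger ideal $(x_1^p,\ldots,x_d^p)+\maxid^{2p-2}$. In characteristic $p$ our ideal is the colon ideal $(\maxid^{[p]}:\maxid)$ familiar from Fedder's criterion \cite{Fedder 1983}. The counterexamples are quotients in the style of Igusa, Serre and Raynaud \cite{Raynaud 1979}. The group schemes entering them generalize those in the examples of Moret-Bailly and Raynaud--Gabber (see \cite{dJO}, Section 6 and \cite{VZ}, Section 5).

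\medskip
We proceed as follows. Section \ref{Universal} turns the problem into one of representability. Section \ref{Kernels} settles characteristic zero, and reduces normal bases to a question on finite flat group schemes. For regular bases this question is treated in Sections \ref{Breuil} and \ref{Regular}. In Section \ref{Interpolation} we find an obstruction to universal morphisms, and in Section \ref{Non-existence} we show that it occurs. Section \ref{Not flat} deals with condition (O).

\section{Universal morphisms}
\label{Universal}

Throughout, base schemes are noetherian, \'etale $S$-schemes are of finite type, and finite flat group schemes are commutative. A family of para-abelian varieties $P$ is canonically a torsor under a family of abelian varieties $A$, and $\Pic^\tau_{P/S}$ is the dual family $A^\vee$. Each morphism between such torsors is equivariant for a unique homomorphism (\cite{LS}, Section 5).

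Let $X\ra S$ satisfy (O). Note that (F) implies (O), by cohomology and base-change. For a family of abelian varieties $A$, write $\shM_X(A)$ for the set of isomorphism classes of pairs $(P,g)$, where $P$ is an $A$-torsor and $g:X\ra P$ is a morphism. Such pairs have no non-trivial automorphisms, because $A(S)\ra A(X)$ is injective. Push-out of torsors makes $\shM_X$ a covariant functor. It respects products, so it takes values in abelian groups. The class of $(P,g)$ vanishes if and only if $g$ factors over a section of $P$, and this section is then unique.

\begin{lemma}
\label{represents}
A morphism $f:X\ra P$ with class $\xi\in\shM_X(A)$ is universal if and only if $(A,\xi)$ represents the functor $\shM_X$.
\end{lemma}

\proof
Let $g:X\ra Q$ have class $\zeta\in\shM_X(C)$. A morphism $h:P\ra Q$ amounts to a homomorphism $\phi:A\ra C$ and an isomorphism of torsors $\phi_*(P)\ra Q$. Since pairs have no automorphisms, the $h$ with $h\circ f=g$ correspond bijectively to the $\phi$ with $\phi_*(\xi)=\zeta$.
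\qed

\medskip
We need the following form of Mumford's Rigidity Lemma.

\begin{lemma}
\label{rigidity}
If $S$ is connected, a class in $\shM_X(A)$ that vanishes on one fiber is zero.
\end{lemma}

\proof
Represent the class by $g:X\ra P$, and let $U\subset S$ be the set of points whose geometric fiber is contracted by $g$ to a point. Its complement is the image of the open set $(X\times_SX)\smallsetminus(X\times_PX)$. Thus $U$ is closed.

Let $s\in U$. Over some \'etale neighborhood, $P$ is a scheme. By properness, $g$ factors over an affine open set of $P$ after passing to a smaller affine neighborhood. Since $\O_S=\varphi_*(\O_X)$, it then factors over a section. So $U$ is open, hence $U=S$. The local sections are unique, so they glue.
\qed

\medskip
In particular, over a connected base a homomorphism $\phi$ between families of abelian varieties vanishes if it does so on one fiber. Note also that the dimension of $\Kernel(\phi_s)$ is constant, as one sees on torsion points of invertible order. So if one $\phi_s$ is an isomorphism, then $\phi$ is an isogeny of degree one, hence an isomorphism.

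The next fact goes back to \cite{FGA VI}, and underlies the construction in \cite{LS}.

\begin{proposition}
\label{dictionary}
If $X$ satisfies {\rm (F)}, the map $g\mapsto g^*$ is a natural bijection $\shM_X(A)\ra\Hom(A^\vee,\Pic^\tau_{X/S})$.
\end{proposition}

\proof
Both sides satisfy fppf descent, so we may assume that $X$ has a section $x_0$. Then $\shM_X(A)$ is the set of pointed morphisms $X\ra A$. Set $B=A^\vee$, so that $A=\Pic^\tau_{B/S}$. Since $X$ has connected fibers, our set comprises all pointed morphisms $X\ra\Pic_{B/S}$. These are the isomorphism classes of invertible sheaves on $X\times B$ that are trivial on $X\times\{0\}$ and $\{x_0\}\times B$. By symmetry they are also the pointed morphisms $B\ra\Pic_{X/S}$. The resulting bijection sends $g$ to $g^*$, which is a homomorphism with values in $\Pic^\tau_{X/S}$.
\qed

\medskip
Fix a point $s\in S$ with $h^0(\O_{X_s})=1$. We say that $\xi\in\shM_X(A)$ is \emph{generating at $s$} if the homomorphism $\xi_s^*:A_s^\vee\ra\Pic^\tau_{X_s/\kappa(s)}$ has finite kernel.

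\begin{proposition}
\label{criterion}
Suppose that $S$ is connected, and that every class in every $\shM_X(C)$ has the form $\phi_*(\xi')$ with $\xi'$ generating at $s$. Then $X$ has a universal morphism.
\end{proposition}

\proof
For generating classes $\xi\in\shM_X(A)$, the dimension of $A_s$ is bounded by that of $\Pic_{X_s/\kappa(s)}$. Among those of largest dimension, choose one for which $\Kernel(\xi_s^*)$ has smallest order. We claim that it represents $\shM_X$.

Given $\zeta\in\shM_X(C)$, write $(\xi,\zeta)=(\phi,\psi)_*(\xi')$ with a homomorphism $(\phi,\psi):A'\ra A\times C$ and a generating class $\xi'$. Then $\xi_s^*=(\xi'_s)^*\circ\phi_s^\vee$, so $\phi_s^\vee$ has finite kernel. It is an isogeny by maximality of the dimension, and has degree one by minimality of the order. Hence $\phi$ is an isomorphism, and $\zeta=(\psi\phi^{-1})_*(\xi)$.

If $\chi:A\ra C$ has $\chi_*(\xi)=0$, then $\chi_s^\vee$ factors over a finite group scheme. Thus $\chi_s=0$, and therefore $\chi=0$.
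\qed

\medskip
The formal properties of universal morphisms are as follows.

\begin{proposition}
\label{formal}
Let $X$ satisfy {\rm (F)}, and let $f:X\ra P$ be a universal morphism, where $P$ is an $A$-torsor.
\begin{enumerate}
\item The morphism $f$ stays universal after finite \'etale base-change.
\item Let $H$ be a group space of finite type with connected fibers that acts on $X$. Then there is a unique homomorphism $H\ra A$ making $f$ equivariant.
\item All fibers $f_s$ are universal if and only if $\Pic^\tau_{X/S}$ admits a family of maximal abelian subvarieties.
\end{enumerate}
\end{proposition}

\proof
The first assertion holds because Weil restriction along a finite \'etale map preserves families of para-abelian varieties. For the second, let $\sigma$ be the automorphism of $X_H$ given by the action. The classes of $f_H\circ\sigma$ and $f_H$ agree along the neutral section, which meets every connected component of $H$. By Lemma \ref{rigidity}, applied on \'etale charts, they agree everywhere. So $f_H\circ\sigma=\theta+f_H$ for a unique $\theta\in A(H)$, and uniqueness shows that $\theta$ is a homomorphism. Finally, by \cite{LS}, Corollary 10.5, all $f_s$ are universal if and only if $f$ is an Albanese map in the sense of loc.\ cit., Definition 8.1. Now apply Theorem 10.2 of loc.\ cit.
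\qed

\section{Kernels of homomorphisms to the Picard space}
\label{Kernels}

Let $X\ra S$ satisfy (F). The algebraic space $G=\Pic^\tau_{X/S}$ is of finite type and locally separated (\cite{LS}, Theorem 2.1). Fix a family of abelian varieties $B$ and a homomorphism $u:B\ra G$, with kernel $K$. In view of Proposition \ref{criterion}, we seek a flat closed subgroup scheme of $B$ that lies in $K$ and has the same relative dimension.

The zero section of $G$ is an embedding (\cite{LS}, Corollary 11.3), so $K\subset B$ is a subscheme. It need not be closed, but its fibers are. Write $(K_s)_\ab$ for the maximal abelian subvariety of $K_s$. The quotient $K_s/(K_s)_\ab$ is finite.

\begin{lemma}
\label{kernel basics}
The subscheme $K\subset B$ has the following properties:
\begin{enumerate}
\item If a proper morphism $Z\ra B$ factors over $K$, so does its schematic image.
\item If $n$ is invertible on $S$, then $K[n]$ is open in $B[n]$.
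\item If $s$ is a specialization of $\eta$, then $\dim(K_s)\leq\dim(K_\eta)$.
\end{enumerate}
\end{lemma}

\proof
Choose an open set of $B$ in which $K$ is closed. The schematic image of $Z$ is supported on the set-theoretic image, so it lies in this open set, and therefore in $K$. If $n$ is invertible, then $G[n]$ has \'etale fibers. So it is unramified and its zero section is open, which gives the second assertion. For a prime $\ell$ invertible at $s$, the order of $K_s[\ell^i]$ is thus at most that of $K_\eta[\ell^i]$. Up to bounded factors these orders are $\ell^{2i\dim(K_s)}$ and $\ell^{2i\dim(K_\eta)}$.
\qed

\begin{lemma}
\label{torsion flat}
Let $L\subset B$ be any subgroup scheme. If the $L[n]$ are flat over $S$ for all $n\geq 1$, then so is $L$.
\end{lemma}

\proof
By the local criterion for flatness we may assume that $S$ is the spectrum of a local Artin ring $R$, with closed point $s$. Set $C=(L_s)_\ab$, and let $m\geq 1$ annihilate $L_s/C$. Since $C$ is divisible, $C\times L_s[m]\ra L_s$ is faithfully flat. The $C[n]$ are schematically dense in $C$. Hence the $L_s[n]$ are schematically dense in $L_s$.

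For each affine open set $U\subset L$, the map
$$
\Gamma(U,\O_U)\lra\prod_n\Gamma(U\cap L[n],\O_{L[n]})
$$
is therefore injective modulo $\maxid_R$. Its target is flat, hence free. Lift a basis of $\Gamma(U,\O_U)/\maxid_R$ to $\Gamma(U,\O_U)$. These elements generate, and their images are part of a basis of the target. So $\Gamma(U,\O_U)$ is free.
\qed

\begin{proposition}
\label{characteristic zero}
If $S$ is a $\QQ$-scheme, then $K$ is smooth, and its neutral component $K^0$ is a family of abelian varieties, closed in $B$.
\end{proposition}

\proof
By the two lemmas $K$ is flat, hence smooth. So $K^0$ is an open subgroup scheme. It is smooth and separated over $S$, with proper and geometrically connected fibers. By \cite{EGA IVc}, Corollary 15.7.11 it is proper.
\qed

\medskip
We say that a local domain \emph{has flat images} if each homomorphism of finite flat group schemes over it has flat schematic image. This image is then a subgroup scheme, being the closure of its generic fiber. Fields and discrete valuation rings have flat images.

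\begin{proposition}
\label{normal}
Let $S$ be the spectrum of a normal local ring $R$, with generic point $\eta$ and closed point $s$ of characteristic $p>0$. The schematic closure $N\subset B$ of $C=(K_\eta)_\ab$ is contained in $K$. It is flat in each of the following cases:
\begin{enumerate}
\item The ring $R$ has flat images.
\item The $p$-rank of $\Alb_{X_s/\kappa(s)}$ is at least its dimension minus one.
\end{enumerate}
\end{proposition}

\proof
By Poincar\'e reducibility there is an endomorphism $e$ of $B_\eta$ with image $C$ and $e^2=ne$ for some $n\geq 1$. Since $R$ is normal, $e$ extends to $B$ (\cite{FC}, Chapter I, Proposition 2.7). We have $u\circ e=0$, by Lemma \ref{rigidity} and Proposition \ref{dictionary}. As $B$ is integral, $N$ is the schematic image of $e$. So $N\subset K$ by Lemma \ref{kernel basics}.

Suppose $R$ has flat images. Let $H\subset B[n]$ be the schematic image of $e|B[n]$, and $\pi:B\ra B'=B/H$ be the quotient map. Since $\pi e$ kills $B[n]$, we have $\pi e=n\psi$ for some $\psi:B\ra B'$. From $e^2=ne$ we get $\psi e=\pi e$. Hence $\psi$ kills $H$, and $\psi=\epsilon\pi$ for an endomorphism $\epsilon$ of $B'$. The equation $n\epsilon\pi=\pi e$ gives $\epsilon^2=\epsilon$. So $\epsilon(B')$ is a direct factor of $B'$, and $\pi^{-1}(\epsilon(B'))$ is flat. Its generic fiber is $C+H_\eta=C$, so it coincides with $N$.

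Now assume the condition on the $p$-rank. The scheme $B$ is projective over $R$ (\cite{FC}, Chapter I, Remark 1.10). Let $S'$ be the closure of the point defined by $C$ in the Hilbert scheme of $B$. It is integral, and projective and birational over $S$. The universal subscheme $N'\subset B_{S'}$ is flat, hence the closure of $C$. So it is a subgroup scheme, and the schematic image of $e_{S'}$. Thus $N'\subset K_{S'}$.

Let $k$ be an algebraic closure of $\kappa(s)$. The $k$-valued points of $S'_s$ give pairwise distinct subgroup schemes between $e(B_k)$ and $K_k$. We have $\dim e(B_k)=\dim(C)\geq\dim(K_s)$, so $D=K_k/e(B_k)$ is finite. The abelian variety $B_k/e(B_k)$ containing $D$ is isogenous to an abelian subvariety of $G_k$, hence to a factor of $\Alb_{X_k/k}$. So the local-local part of its $p$-divisible group has dimension at most one, and the finite subgroup schemes of this part are Frobenius kernels. Decomposing $D$ into its \'etale, connected multiplicative and local-local parts, we see that it has only finitely many subgroup schemes. Consequently $S'\ra S$ is finite. It is an isomorphism because $S$ is normal, and $N=N'$ is flat.
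\qed

\begin{theorem}
\label{general existence}
Let $X\ra S$ satisfy {\rm (F)}. Suppose that for each closed point $s\in S$ of positive characteristic, the ring $\O_{S,s}$ is normal and one of the two conditions of Proposition \ref{normal} holds. Then $X$ has a universal morphism.
\end{theorem}

\proof
We may assume that $S$ is connected. Let $u:B\ra G$ be as above. Write $S_0$ for the disjoint union of $S\otimes\QQ$ and the generic points of positive characteristic. The local rings at the latter are fields, and $S_0\ra S$ is flat and schematically dominant. Define a flat closed subgroup scheme $N_0\subset B_{S_0}$ by taking $K^0$ over $S\otimes\QQ$, and $(K_\eta)_\ab$ over the remaining points $\eta$.

Let $N$ be the schematic image of $N_0\ra B$. Its formation commutes with localization at the closed points $s\in S$. If $s$ has characteristic zero we obtain $K^0$, and otherwise the scheme from Proposition \ref{normal}. So $N$ is flat and contained in $K$. It is a subgroup scheme, because $N_0\times_{S_0}N_0$ is schematically dense in $N\times_SN$. By \cite{LS}, Lemma 1.1 the quotient $B/N$ exists, and it is a family of abelian varieties. The induced homomorphism $B/N\ra G$ has finite kernel over each generic point of $S$. By Proposition \ref{dictionary}, the assumption of Proposition \ref{criterion} holds at such a point.
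\qed

\section{Breuil modules}
\label{Breuil}

Let $k$ be a perfect field of characteristic $p>0$, and $W$ be its ring of Witt vectors. Set $\foS=W[[x_1,\ldots,x_r]]$, and let $\sigma:\foS\ra\foS$ be the Frobenius lift with $\sigma(x_i)=x_i^p$. It is finite and flat. Fix $E\in\foS$ with constant term $p$, whose image $h$ in $\Lambda=\foS/p\foS$ is non-zero. Then $R=\foS/E\foS$ is a complete regular local ring of mixed characteristic, and every such ring with residue field $k$ arises in this way.

By an \emph{$E$-module} we mean a finitely generated $\foS$-module $M$, annihilated by a power of $p$, with linear maps
$$
\phi:M\lra\sigma^*M\quadand\psi:\sigma^*M\lra M
$$
such that both compositions are multiplication by $E$. Since $\sigma$ is flat, the $E$-modules form an abelian category. A \emph{Breuil module} is an $E$-module of projective dimension at most one over $\foS$. We use the following result of Lau (\cite{Lau 2010}, Theorem 1.2 for odd $p$, and \cite{Lau 2014}, Section 6 for all $p$).

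\begin{theorem}
\label{lau}
There is an equivalence $H\mapsto M(H)$ between finite flat group schemes of $p$-power order over $R$ and Breuil modules. It respects short exact sequences in both directions. It commutes with base-change along the continuous $W$-algebra maps $\foS\ra W[[t]]$ given by $x_i\mapsto t^{n_i}$, with $n_i\geq 1$.
\end{theorem}

The two compatibilities are built into the construction. A Breuil module is the cokernel of an isogeny of Breuil windows, and corresponds to the kernel of the associated isogeny of $p$-divisible groups. So on both sides short exact sequences come from factorizations of isogenies. Windows are related to $p$-divisible groups through a homomorphism from $\foS$ to the Zink ring of $R$, and this is natural for maps commuting with $\sigma$.

\begin{lemma}
\label{generic exactness}
Let $H_1\ra H_2\ra H_3$ be a complex of finite flat group schemes of $p$-power order, and $M_1\stackrel{\alpha}{\ra}M_2\stackrel{\beta}{\ra}M_3$ be the complex of Breuil modules. If the latter is exact after localization at the prime $p\foS$, the former is exact over $R[1/p]$.
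\end{lemma}

\proof
Exactness at $p\foS$ means that the lengths of $\Cokernel(\alpha)$ and $\Cokernel(\beta)$ at this prime add up to the length of $M_3$. Choose $g\notin p\foS$ so that these three modules become sums of modules $\foS_g/p^i\foS_g$ after inverting $g$. Choose weights $n_i\geq 1$ so that the image of $gE$ in $\Lambda$ has exactly one monomial of least weight. Under $x_i\mapsto t^{n_i}$ it stays non-zero in $k[[t]]$. So $V=W[[t]]/(E)$ is a discrete valuation ring of mixed characteristic. Moreover the three lengths are unchanged, and the complex of modules over $W[[t]]$ is exact at the prime $(p)$.

Our group schemes are \'etale over the connected scheme $\Spec R[1/p]$, so it suffices to prove exactness over the fraction field of $V$. Let $H'\subset H''\subset H_{2,V}$ be the closures of the generic image and the generic kernel. Then $M(H''/H')$ is a subquotient of the homology of the complex over $W[[t]]$, so it has finite length. It also has projective dimension at most one, so it vanishes. Hence $H'=H''$.
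\qed

\begin{proposition}
\label{resolution}
Let $a:H_1\ra H_2$ be a homomorphism between finite flat group schemes over $R$ annihilated by $p$. Then there is a homomorphism $b:H_2\ra H_3$ to a finite flat group scheme such that $ba=0$, and the resulting complex is exact over $R[1/p]$.
\end{proposition}

\proof
Apply Theorem \ref{lau} to the Cartier dual of $a$, and let $M$ be the kernel of the resulting map of Breuil modules. By Lemma \ref{generic exactness} and duality, it suffices to write $M$ as a quotient of a Breuil module. Choose a surjection $\pi:\Lambda^m\ra M$, and square matrices $\Phi,\Psi$ over $\Lambda$ lifting $\phi,\psi$. The matrices
$$
\begin{pmatrix}\Phi&h-\Phi\Psi\\ 1&-\Psi\end{pmatrix}
\quadand
\begin{pmatrix}\Psi&h-\Psi\Phi\\ 1&-\Phi\end{pmatrix}
$$
have product $h$ in either order, so they make $\Lambda^m\oplus\Lambda^m$ a Breuil module. The image of $h-\Psi\Phi$ is killed by $\pi$, and that of $h-\Phi\Psi$ by $\sigma^*\pi$. Thus $(v,w)\mapsto\pi(v)$ is a surjection of $E$-modules.
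\qed

\begin{proposition}
\label{complete flat images}
Suppose that no prime $\idq\subset\Lambda$ of height at least two satisfies $h\idq\subset\idq^{[p]}$. Then $R$ has flat images.
\end{proposition}

\proof
We first show that an $E$-module $M$ whose support has codimension at least two in $\Spec(\Lambda)$ vanishes. Passing to $M/pM$, we may assume that $M$ is a $\Lambda$-module, with annihilator $I$. Since Frobenius is flat, the annihilator of $\sigma^*M$ is $I^{[p]}$. Multiplication by $h$ on $\sigma^*M$ factors over $M$, hence $hI\subset I^{[p]}$. If $M\neq 0$, choose a minimal prime $\idq$ of $I$ and write $\idq=(I:c)$. Then $h\idq\subset(I^{[p]}:c^p)=\idq^{[p]}$, contrary to the assumption.

Now let $H_1\ra H_2$ be a homomorphism of finite flat group schemes. The prime-to-$p$ parts are \'etale, so we may assume that the orders are $p$-powers. Let $Q$ be the cokernel of $M(H_1)\ra M(H_2)$, and $Q'$ be the kernel of $Q\ra Q_{(p)}$. On modules annihilated by a power of $p$, the functor $\sigma^*$ preserves the set of associated primes. So $\sigma^*Q'$ is the kernel of $\sigma^*Q\ra(\sigma^*Q)_{(p)}$, and $Q'$ is an $E$-submodule. The $E$-module $\bar{Q}=Q/Q'$ has no associated prime other than $p\foS$. It therefore has projective dimension at most one at all primes of $\foS$ of height at most two.

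By flatness of $\sigma$, each $\Ext^i_\foS(\bar{Q},\foS)$ is an $E$-module, with the roles of $\phi$ and $\psi$ interchanged. For $i\geq 2$ its support has codimension at least two in $\Spec(\Lambda)$, so it vanishes. Thus $\bar{Q}$ is a Breuil module, and so is the kernel $M'$ of $M(H_2)\ra\bar{Q}$. The latter corresponds to a flat closed subgroup scheme $H'\subset H_2$ over which our homomorphism factors. The map $M(H_1)\ra M'$ is surjective at $p\foS$, so $H_1\ra H'$ is surjective over $R[1/p]$ by Lemma \ref{generic exactness}. Since $H'$ is flat, it is the schematic image.
\qed

\section{Regular base schemes}
\label{Regular}

Let $\Lambda$ be a regular local ring of dimension $d\geq 1$ and residue characteristic $p>0$. For a regular system of parameters $y_1,\ldots,y_d$ set
$$
J_\Lambda=\maxid^{[p]}+\maxid^{d(p-1)}\quadand J(y)=(y_1^p,\ldots,y_d^p,(y_1\cdots y_d)^{p-1}).
$$
Then $J(y)\subset J_\Lambda\subset J(y)+p\maxid$. So $p\in J_\Lambda$ if and only if $p\in J(y)$. If $\Lambda$ has characteristic $p$, then $J_\Lambda=J(y)=(\maxid^{[p]}:\maxid)$.

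We consider pairs $(\Lambda,h)$ with $d\geq 2$ and $h\in\Lambda$, where either $h=p$ or $\Lambda$ has characteristic $p$. Such a pair is called \emph{shallow} if $h\notin J_{\Lambda_\idq}$ for all primes $\idq$ of height at least two that contain $p$.

\begin{lemma}
\label{ascent}
If $(\Lambda,h)$ is shallow and $\Lambda$ is excellent, then $(\widehat{\Lambda},h)$ is shallow.
\end{lemma}

\proof
Suppose that a prime $\idq'\subset\widehat{\Lambda}$ violates the condition, and set $\idq=\idq'\cap\Lambda$. The formal fibers are regular, so a regular system of parameters $y_1,\ldots,y_a$ for $\Lambda_\idq$ extends by some $z_1,\ldots,z_b$ to one for $\widehat{\Lambda}_{\idq'}$. We have $h\in J(y,z)$, and $\widehat{\Lambda}_{\idq'}/(z)$ is faithfully flat over $\Lambda_\idq$. If $b=0$, we get $a\geq 2$ and $h\in J(y)$ in $\Lambda_\idq$, a contradiction. If $b>0$ we get $h\in(y_1^p,\ldots,y_a^p)\Lambda_\idq$, which forces $a\leq 1$. Then $\idq=f\Lambda$ is principal and $h\in f^p\Lambda\subset J_\Lambda$, again a contradiction.
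\qed

\begin{proposition}
\label{regular flat images}
Let $R$ be an excellent regular local ring of residue characteristic $p>0$, whose spectrum has no deep point of codimension at least two. Then $R$ has flat images.
\end{proposition}

\proof
We may assume $d=\dim(R)\geq 2$, so $(R,p)$ is shallow. Schematic images commute with flat base-change, so we are free to make faithfully flat extensions. By Lemma \ref{ascent} we may assume that $R$ is complete. Write $R=C[[x_1,\ldots,x_d]]/(E)$, where $C$ is a Cohen ring for the residue field $k$, and $E$ has constant term $p$. Let $h$ be the image of $E$ in $\Lambda_0=k[[x_1,\ldots,x_d]]$.

\medskip
{\bf Step 1:} \emph{The pair $(\Lambda_0,h)$ is shallow.}
Suppose that a prime of height $c\geq 2$ violates the condition. The localization of $C[[x]]$ at its preimage has a regular system of parameters $p,y_1,\ldots,y_c$. In this ring $E=ap+j$, where $j$ lies in the ideal generated by the $y_i^p$ and $(y_1\cdots y_c)^{p-1}$. Thus $j$ lies in the square of the maximal ideal, whereas $E$ does not, because $R$ is regular. So $a$ is a unit. In the corresponding localization of $R$, the $y_i$ then form a regular system of parameters with $p\in J(y)$. This is a contradiction.

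\medskip
{\bf Step 2:} \emph{Passage to the perfect closure $k'$ of $k$.}
Set $\Lambda_n=k^{1/p^n}[[x]]$ and $\Lambda_\infty=\bigcup\Lambda_n$. This local ring is noetherian and faithfully flat over each $\Lambda_n$ (\cite{EGA IIIa}, Chapter 0, Lemma 10.3.1.3). It is regular, with completion $k'[[x]]$. The monomials with exponents less than $p$ generate it over its subring of $p$-th powers, so it is excellent by Kunz's Theorem \cite{Kunz 1976}.

Suppose that a prime $\idq\subset\Lambda_\infty$ shows that $(\Lambda_\infty,h)$ is not shallow. The ideal $\idq^{[p]}$ is $\idq$-primary, by flatness of Frobenius, so $h\idq\subset\idq^{[p]}$. Step 1 gives $h\notin(x_1^p,\ldots,x_d^p)$, hence $h\notin\idq^{[p]}$. It follows that
$$
\idq=(\idq^{[p]}:h).
$$
The ideal $\idq$ is extended from some $\Lambda_n$. If $n\geq 1$, then $\idq^{[p]}$ is extended from $\Lambda_{n-1}$. By the displayed formula and flatness, so is $\idq$. By induction $\idq$ is extended from a prime $\idq_0\subset\Lambda_0$. This has the same height and satisfies $h\idq_0\subset\idq_0^{[p]}$, contrary to Step 1.

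So $(\Lambda_\infty,h)$ is shallow, and by Lemma \ref{ascent} so is $(k'[[x]],h)$. Choose a homomorphism $C\ra W(k')$ lifting $k\subset k'$. Then Proposition \ref{complete flat images} applies to the faithfully flat $R$-algebra $W(k')[[x]]/(E)$.
\qed

\medskip
Combining this with Theorem \ref{general existence} and Proposition \ref{formal}, we obtain our first main result.

\begin{theorem}
\label{main existence}
Let $X\ra S$ satisfy {\rm (F)}. Suppose that for each closed point $s\in S$ of characteristic $p>0$ one of the following holds:
\begin{enumerate}
\item $\O_{S,s}$ is a field or a discrete valuation ring.
\item $\O_{S,s}$ is regular and excellent, and its spectrum has no deep point of codimension at least two.
\item $\O_{S,s}$ is normal, and the $p$-rank of $\Alb_{X_s/\kappa(s)}$ is at least its dimension minus one.
\end{enumerate}
Then $X$ has a universal morphism. It is equivariant for actions of group spaces of finite type with connected fibers, and commutes with finite \'etale base-change.
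\qed
\end{theorem}

Deep points are easy to detect. Suppose that $p$ is a unit times $y_1^{e_1}\cdots y_d^{e_d}$, for a regular system of parameters. Then the point is deep if and only if some $e_i\geq p$, or all $e_i\geq p-1$. So the theorem applies to every $X$ if $S$ is smooth over $\ZZ$, or smooth over a discrete valuation ring of mixed characteristic with $e\leq p-1$. For odd $p$ it also applies to strictly semistable schemes over $\ZZ_p$ of any dimension.

\section{Interpolation of finite flat group schemes}
\label{Interpolation}

We now turn to obstructions. Let $S$ be an affine base scheme, and
\begin{equation}
\label{complex}
H_1\stackrel{a}{\lra}H_2\stackrel{b}{\lra}H_3
\end{equation}
be a complex of finite flat group schemes. An \emph{interpolation} is a flat closed subgroup scheme $M\subset\Kernel(b)$ over which $a$ factors. We say that a ring has the \emph{interpolation property} if every such complex over it has an interpolation.

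Suppose that $H_2\times H_3$ is a closed subgroup scheme of a projective family of abelian varieties $A$. By a theorem of Raynaud, such embeddings exist locally on $S$ (\cite{BBM}, Theorem 3.1.1). We identify $H_2$ with $H_2\times\{0\}\subset A$.

\begin{lemma}
\label{cokernel}
Let $Z\ra\Kernel(b)$ be a morphism of $S$-schemes. Suppose that the functor
$$
C\longmapsto\{v\in\Hom(A,C)\mid v|Z=0\}
$$
on families of abelian varieties is representable. Then $Z\ra\Kernel(b)$ factors over a flat closed subgroup scheme.
\end{lemma}

\proof
Let $q:A\ra A'$ be the universal element, and $\Gamma\subset A$ be the graph of $b$. The quotient maps $A\ra A/H_2$ and $A\ra A/\Gamma$ factor over $q$. So $\Kernel(q)\subset H_2\cap\Gamma=\Kernel(b)$. Let $n\geq 1$ annihilate $H_2$, and write $n_A=rq$. Then $qrq=nq$, hence $qr=n_{A'}$ by universality. So $q$ is an isogeny, and its kernel is the desired flat subgroup scheme.
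\qed

\medskip
To realize this functor by a smooth family we use the Godeaux--Serre construction, in the form given by Raynaud (\cite{Raynaud 1979}, Section 4.2). We recall the argument.

\begin{lemma}
\label{godeaux}
Let $R$ be a local noetherian ring with infinite residue field, and $H$ be a finite flat group scheme over $R$. Then there is a flat family $Y\subset\PP^n_R$ of complete intersection surfaces with a free $H$-action, such that $Y/H$ is smooth and projective.
\end{lemma}

\proof
Let $V$ be the sum of the regular representation and the trivial representation of rank one. Over the residue field, the general line in $V$ has trivial stabilizer. So in the closed fiber of the space $\PP^n$ of lines in $V^{\oplus 3}$, the complement of the free locus $U$ has codimension at least three. The quotient $\PP^n/H$ is projective and contains $U/H$ as a smooth open subscheme. By Bertini, $n-2$ general very ample divisors on its closed fiber intersect in a smooth surface inside $U/H$. Lift their equations to $R$, and let $Y$ be the preimage of the zero scheme.
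\qed

\begin{proposition}
\label{obstruction}
Given the complex \eqref{complex} and $A$ as above, suppose that there is a family $Y\ra S$ as in Lemma \ref{godeaux} for $H=H_1$. Let $H_1$ act on $A$ by translation via $a$. Then
$$
X=(A\times Y)/H_1
$$
is smooth and projective, and satisfies {\rm (F)}. If it has a universal morphism, the complex has an interpolation.
\end{proposition}

\proof
The space $X$ is an $A$-torsor over $Y/H_1$, so it is smooth and proper with geometrically connected fibers. If $n\geq 1$ annihilates $H_1$, multiplication by $n$ on $A$ induces a finite morphism $X\ra A\times Y/H_1$. So $X$ is projective.

The fibers of $Y$ have $h^0(\O)=1$ and $h^1(\O)=0$, so their Picard schemes are zero-dimensional. Let $Q$ be a family of para-abelian varieties. By Proposition \ref{dictionary} and Lemma \ref{rigidity}, applied over the base scheme $A$, every morphism $A\times Y\ra Q$ factors uniquely over $A$. So the morphisms $X\ra Q$ correspond to the $H_1$-invariant morphisms $A\ra Q$. Taking the image of the zero section as origin on $Q$, we obtain
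$$
\shM_X(C)=\{v\in\Hom(A,C)\mid v\circ a=0\}.
$$
Now apply Lemma \ref{represents}, and Lemma \ref{cokernel} with $Z=H_1$.
\qed

\begin{corollary}
\label{necessary}
Let $S$ be any base scheme. Suppose that over each \'etale $S$-scheme, all smooth projective families satisfying {\rm (F)} have a universal morphism. Then the strictly local rings $\O_{S,s}^\sh$ have the interpolation property.
\end{corollary}

\proof
Given a complex over $\O^\sh_{S,s}$, choose $A$ and $Y$ over this ring. These data, together with their properties, descend to an affine \'etale neighborhood of $s$. There the proposition gives an interpolation.
\qed

\section{Non-existence and classification}
\label{Non-existence}

In this section $R$ is a strictly henselian local noetherian ring, with maximal ideal $\maxid$ and residue characteristic $p>0$. We construct complexes without interpolation, in three situations.

\begin{proposition}
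\label{characteristic p}
If $R$ has characteristic $p$ and the interpolation property, it is a field or a discrete valuation ring.
\end{proposition}

\proof
For $x,y\in R$, not both zero, consider the complex
$$
\alpha_p\xrightarrow{(x,y)}\alpha_p\times\alpha_p\xrightarrow{(y,-x)}\alpha_p.
$$
Both maps are non-zero, so an interpolation $M$ has order $p$. One of the projections $M\ra\alpha_p$ is an isomorphism on the closed fiber, hence an isomorphism. So $M$ is the graph of an endomorphism of $\alpha_p$, which is a scalar from $R$. Therefore one of $x,y$ divides the other, and $\maxid=tR$ is principal. If $R$ is neither a field nor a discrete valuation ring, we have $t^n=0$ and $t^{n-1}\neq 0$ for some $n\geq 2$. Then $\alpha_p\xrightarrow{t}\alpha_p\xrightarrow{t^{n-1}}\alpha_p$ has no interpolation.
\qed

\begin{proposition}
\label{torsion}
If $p\in R$ is a non-zero zero-divisor, then $R$ does not have the interpolation property.
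\end{proposition}

\proof
Consider the Lubin--Tate formal group law over $\ZZ_p$ with $[p](Z)=pZ+Z^{p^2}$. The structure constants of its $p$-kernel are algebraic numbers, because the roots of this polynomial are. So they lie in the henselization of $\ZZ_{(p)}$, and we obtain a group scheme $H=\Spec R[Z]/(pZ+Z^{p^2})$. A primitive $(p^2-1)$-th root of unity $\zeta\in R$ acts on $H$ by $Z\mapsto\zeta Z$. Hence the group law has the form
$$
Z_1+Z_2+\sum_{i+j\geq p^2}c_{ij}Z_1^iZ_2^j.
$$
Note that $i\geq p$ or $j\geq p$ in each summand.

Choose $\delta\neq 0$ with $p\delta=0$. Then $\delta Z^{p^2}=0$ on $H$. It follows that $Z\mapsto\delta Z^p$ defines an endomorphism $a$ of $H$: both sides of the required identity equal $\delta Z_1^p+\delta Z_2^p$. We have $a\neq 0$, $a^2=0$ and $a\circ\zeta^p=\zeta\circ a$.

Suppose the interpolation property holds, and let $M$ be an interpolation for $H\stackrel{a}{\ra}H\stackrel{a}{\ra}H$. It has order $p$. The map $a$ also factors over $\zeta M$, so we get a second complex $H\ra M\ra H/\zeta M$. Its interpolation can only be $M$, whence $M=\zeta M$. The monic polynomial $f$ of degree $p$ defining $M$ thus satisfies $f(\zeta Z)=\zeta^pf(Z)$. Since $\zeta^i-\zeta^p$ is a unit for $0\leq i<p$, we get $f=Z^p$. But $Z^p$ does not divide $pZ+Z^{p^2}$, because $p\neq 0$ in $R$.
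\qed

\medskip
For deep points we need a torsion section that meets the zero section in a prescribed subscheme. Given a section $z$ of a finite flat group scheme, write $I(z)$ for the ideal of the locus where $z=0$. Given a column vector $x$, write $x^{(p)}$ for the vector of $p$-th powers of its entries.

\begin{lemma}
\label{torsion section}
Let $R'$ be a complete local noetherian ring of residue characteristic $p$, with maximal ideal $\maxid'$. Let $x=(x_1,\ldots,x_d)$ be a column vector and $\Theta$ be a square matrix, both with entries in $\maxid'$, such that $px=\Theta x^{(p)}$. Then there is a finite flat group scheme $H$ annihilated by $p$, and a section $z\in H(R')$ with $I(z)=(x_1,\ldots,x_d)$.
\end{lemma}

\proof
Let $T$ be a $d\times d$-matrix of indeterminates, and let $\sigma$ raise its entries to the $p$-th power. Define a vector of power series in $Z=(Z_1,\ldots,Z_d)$ over $\QQ[T]$ by
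$$
l(Z)=Z+p^{-1}T\cdot(\sigma_*l)(Z^{(p)})+p^{-1}(\sigma^2_*l)(Z^{(p^2)}).
$$
By the Functional Equation Lemma (\cite{Hazewinkel 1978}, Section 10.2), this is the logarithm of a commutative formal group law over $\ZZ_{(p)}[T]$. For $T=0$ it is a product of one-dimensional laws of height two. Modulo terms of degree $p+1$ we have $[p](Z)\equiv pZ+(1-p^{p-1})TZ^{(p)}$, and modulo $p$ the map $[p]$ factors over Frobenius. So
$$
[p](Z)=p\,U(T,Z)\,Z+(T+U'(T,Z))\,Z^{(p)}
$$
for matrices $U,U'$ over $\ZZ_{(p)}[T][[Z]]$ with $U'(T,0)=0$.

On matrices with entries in $\maxid'$, the map $\tau\mapsto-U(\tau,x)\Theta-U'(\tau,x)$ is an $\maxid'$-adic contraction. Specialize $T$ to its fixed point $\tau$. This gives a formal group over $R'$ whose closed fiber has finite height, so its $p$-kernel $H$ is finite and flat. We have
$$
[p](x)=(U(\tau,x)\Theta+\tau+U'(\tau,x))\,x^{(p)}=0.
$$
The point with coordinates $x$ is the desired section.
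\qed

\begin{proposition}
\label{deep}
Suppose that $R$ is regular of dimension $d\geq 2$, and that its closed point is deep. Then $R$ does not have the interpolation property.
\end{proposition}

\proof
By Proposition \ref{characteristic p} we may assume $p\neq 0$ in $R$. To avoid assumptions on the residue field, we first work over the universal ring
$$
R_0=\ZZ[x_1,\ldots,x_d,c_0,\ldots,c_d]\Big/\Big(p-c_0(x_1\cdots x_d)^{p-1}-\sum_{j=1}^dc_jx_j^p\Big).
$$
By assumption there is a homomorphism $R_0\ra R$ sending the $x_i$ to a regular system of parameters. Choose a maximal ideal $\mathfrak{n}\subset R_0$ containing the preimage of $\maxid$, and let $R'$ be the completion at $\mathfrak{n}$. It has finite residue field. The defining equation is congruent to $p$ modulo $(x_1,\ldots,x_d)^2$ and is not divisible by $p$. So $R'$ is regular of mixed characteristic. We have $px=\Theta x^{(p)}$ for
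$$
\Theta_{ij}=c_jx_i+\delta_{ij}c_0\prod_{l\neq i}x_l^{p-1},
$$
and these entries lie in $\mathfrak{n}$ because $d\geq 2$. Lemma \ref{torsion section} and Proposition \ref{resolution} give a complex of finite flat group schemes
$$
\ZZ/p\ZZ\stackrel{z}{\lra}H_2\stackrel{b}{\lra}H_3
$$
over $R'$ that is exact after inverting $p$, and has $I(z)=(x_1,\ldots,x_d)$.

Isomorphism classes of such complexes form a functor on $R_0$-algebras that commutes with filtered direct limits. By Artin Approximation (\cite{Artin 1969}, Theorem 1.12), there is one over an \'etale neighborhood of $\mathfrak{n}$. The image of this neighborhood contains the preimage of $\maxid$. Since $R$ is strictly henselian, $\Spec(R)\ra\Spec(R_0)$ lifts to it. So we have such a complex over $R$, with $I(z)=\maxid$.

An interpolation $M$ would have order $p$, by generic exactness. The ideal of its zero section is then generated by one element near the closed origin. Hence $I(z)=\maxid$ would be principal, contradicting $d\geq 2$.
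\qed

\begin{theorem}
\label{classification}
Let $S$ be a noetherian scheme. Assume that $\O_{S,s}$ is regular and excellent whenever $s$ has characteristic $p>0$ and $p$ is not a zero-divisor in $\O_{S,s}$. Then the following are equivalent:
\begin{enumerate}
\item Over each \'etale $S$-scheme, all families satisfying {\rm (F)} have a universal morphism.
\item Over each \'etale $S$-scheme, all smooth projective families satisfying {\rm (F)} have a universal morphism.
\item The scheme $S$ is regular at its points of positive characteristic, and has no deep point of codimension at least two.
\end{enumerate}
\end{theorem}

Note that the assumption is vacuous if $S$ is defined over a field, or artinian.

\medskip
\proof
Regularity and deepness of a point are unaffected by \'etale base-change and strict henselization. So the third condition implies the first, by Theorem \ref{main existence}. The first trivially implies the second. If the second holds, the rings $\O_{S,s}^\sh$ have the interpolation property by Corollary \ref{necessary}. At points of positive characteristic they are then regular, by our assumption and Propositions \ref{characteristic p} and \ref{torsion}. Deep points of codimension at least two are excluded by Proposition \ref{deep}.
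\qed

\medskip
The simplest counterexample lives over the dual numbers $k[\epsilon]$, with $k$ algebraically closed of characteristic $p$. Here the complex is $\alpha_p\stackrel{\epsilon}{\ra}\alpha_p\stackrel{\epsilon}{\ra}\alpha_p$, and $A$ is the square of a supersingular elliptic curve. Proposition \ref{obstruction} gives a first-order deformation of a smooth projective fourfold that has no universal morphism.

Let us also check that \emph{the bound on the $p$-rank in Theorem \ref{main existence} is sharp}. Write $H_{a,b}=\Spec R[Z]/(Z^p-aZ)$ for the group schemes of Oort and Tate \cite{OT}. Here $ab=w$, for a certain generator $w$ of $p\ZZ_p$, and $Z\mapsto cZ$ defines a homomorphism $H_{a,c^{p-1}b}\ra H_{c^{p-1}a,b}$. Over the regular ring $R=W(\bar{\FF}_p)[[x,y]]/((xy)^{p-1}-w)$ we have the complex of Raynaud and Gabber
$$
H_{1,w}\xrightarrow{(x,y)}H_{x^{p-1},y^{p-1}}\times H_{y^{p-1},x^{p-1}}\lra H_{w,1}=\mu_p,
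$$
where the second arrow is the difference of the maps given by $y$ and $x$. As in the proof of Proposition \ref{deep}, it has no interpolation.

The deformation ring of a supersingular elliptic curve with a subgroup scheme of order $p$ is $W(\bar{\FF}_p)[[u,v]]/(uv-p)$, see \cite{DR}, Chapter V, Section 1. By unique factorization, the Oort--Tate parameters of the universal subgroup are $u,v$, up to units and order. So both middle factors embed into families of elliptic curves over $R$, and $\mu_p$ embeds into an ordinary one. Take for $A$ the product of these three curves. The resulting smooth projective $X$ has no universal morphism. The Albanese variety of its closed fiber is the closed fiber of $A$, which has dimension three and $p$-rank one.

\section{Families that are not flat}
\label{Not flat}

We finally drop flatness and the condition on $h^0(\O_{X_s})$, and merely assume (O). Some condition such as openness is needed even in characteristic zero. Over $S=\Spec\mathbb{C}[[t]]$, attach a complex elliptic curve $C_0$ at its origin to the closed point $s\in S$. The resulting proper scheme has $\O_S=\varphi_*(\O_X)$, and its morphisms to $A$-torsors are classified by $\Hom(C_0,A_s)$. A universal morphism would exhibit every deformation of $C_0$ as a quotient of a single family of abelian varieties. This is impossible, since there are infinitely many isogeny classes of such deformations.

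\begin{theorem}
\label{open families}
For a normal noetherian scheme $S$, the following are equivalent:
\begin{enumerate}
\item Over each \'etale $S$-scheme, all families satisfying {\rm (O)} have a universal morphism.
\item Over each \'etale $S$-scheme, all homomorphisms of finite flat group schemes have flat kernel.
\end{enumerate}
These conditions hold if $S$ is a $\QQ$-scheme. If $S$ is regular and excellent, they hold if and only if $S$ has no deep point.
\end{theorem}

\proof
{\bf Step 1:} \emph{Flat kernels give universal morphisms.}
Let $X$ satisfy (O) over $S$, which we may assume to be integral, with generic point $\eta$. The fiber $X_\eta$ satisfies (F), so $\shM_{X_\eta}$ is represented by an abelian variety $A_0$, whose dual embeds into the Picard scheme. A class $\xi\in\shM_X(A)$, given by $g:X\ra P$, defines a homomorphism $A_0\ra A_\eta$. Its image is the image of an endomorphism of $A_\eta$, which extends to an endomorphism $e$ of $A$.

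By assumption all $\Kernel(e)[n]$ are flat. So $\Kernel(e)$ is flat by Lemma \ref{torsion flat}, and $e$ identifies $C=A/\Kernel(e)$ with a closed subgroup scheme of $A$. The image of $\xi$ in $\shM_X(A/C)$ vanishes at $\eta$, hence vanishes by Lemma \ref{rigidity}. Thus $g$ factors over a $C$-torsor inside $P$. The resulting class is generating at $\eta$, because $A_0\ra C_\eta$ is surjective. Now apply Proposition \ref{criterion}.

\medskip
{\bf Step 2:} \emph{The converse.}
Let $b:H_2\ra H_3$ be a homomorphism with kernel $Z$. We may assume that $S$ is affine, and that $H_2\times H_3\subset A$ as in Section \ref{Interpolation}. Form the push-out $X=A\amalg_ZS$, which is a scheme by \cite{Ferrand 2003}, Theorem 5.4. It is of finite type by the Artin--Tate Lemma. Since $A\ra X$ is finite and surjective, $X$ is proper and universally open over $S$. Its global functions form a subring of those on $A$, so (O) holds. The property of push-outs gives $\shM_X(C)=\{v\in\Hom(A,C)\mid v|Z=0\}$. By Lemma \ref{cokernel}, the kernel $Z$ is flat.

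\medskip
{\bf Step 3:} \emph{The remaining assertions.}
Over $\QQ$-schemes finite flat group schemes are \'etale, so kernels are flat. Let now $S$ be regular and excellent. If kernels are flat, the strictly local rings have the interpolation property. By Proposition \ref{deep} there is no deep point of codimension at least two. At a deep point of codimension one, with uniformizer $t$, we can write $w=t^{p-1}c$ in the strictly local ring. The homomorphism $H_{1,w}\ra H_{t^{p-1},c}$ given by $t$ then has non-flat kernel.

Conversely, suppose that there is no deep point. Let $b:H\ra H'$ be a homomorphism over a local ring $R$ of an \'etale $S$-scheme, of residue characteristic $p>0$. By Proposition \ref{regular flat images} we may replace $H'$ by the schematic image of $b$. The Cartier dual $b^\vee:H'^\vee\ra H^\vee$ is then generically injective, and also has a flat schematic image $H''$. At height-one primes containing $p$, the ring $R$ has mixed characteristic with ramification index $e<p-1$. So by Raynaud's uniqueness of finite flat models (\cite{Raynaud 1974}, Theorem 3.3.3), the map $H'^\vee\ra H''$ is an isomorphism in codimension one. The determinant of the corresponding map of free $R$-modules is therefore a unit. Thus $b^\vee$ is a closed embedding. Consequently $b$ is faithfully flat, and its kernel is flat.
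\qed

\end{document}
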